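\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\D}[1]{[\![ #1 ]\!]}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\grad}{\nabla}
\newcommand{\prt}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vanishing viscosity in a disk]
  {A short proof of Kelliher's conditions for vanishing viscosity in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Navier-Stokes equations in the unit disk with no-slip boundary
conditions and viscosity $\nu$. Kelliher showed that convergence to a classical
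Euler solution as $\nu \to 0$ is equivalent to each of seven conditions, each
involving only a range of the eigenfunctions of the Stokes operator. We give a
short, self-contained proof. The estimates on individual Bessel functions in
the original argument are replaced by the trace inequality and the
$H^2$-estimate for the Stokes operator, applied to the sum of the low modes.
All seven conditions are obtained for Euler solutions that are only $C^1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A viscous fluid sticks to a wall, while an ideal fluid slides along
it. Because of this mismatch, it is hard to decide whether a solution $u$ of the
Navier-Stokes equations approaches a solution of the Euler equations in the
energy norm as the viscosity $\nu$ tends to zero. Kato \cite{Kato} proved that
it does exactly when
\[
    \nu \int_0^T \norm{\grad u}_{L^2(\Gamma_{c\nu})}^2 \, dt \to 0,
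\]
where $\Gamma_{c\nu}$ is the layer of width $c\nu$ along the boundary. Temam and
Wang \cite{TW, W} showed that tangential derivatives suffice if the layer is a
little wider. Kelliher \cite{K07} showed that $\grad u$ can be replaced by the
vorticity, or by $u/\nu$.

In \cite{K}, Kelliher localized these criteria in frequency when the domain is a
disk. His result is Theorem~\ref{T:Main} below. The central step is to show that
the Stokes modes of frequency $o(1/\nu)$ contribute nothing in Kato's layer. In
\cite{K} this is done one mode at a time. The velocity and vorticity of each
eigenfunction are written in terms of Bessel functions and bounded near the
boundary through a chain of eleven lemmas, which draws on the concavity of the
zeros of $J_p$ as functions of $p$. The bounds are then summed. We know of no
other proof in the literature.

We estimate the sum of the low modes directly. If $v$ is a combination of
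eigenfunctions with eigenvalues at most $CN^2$, then
\[
    \norm{\grad v}_{L^2(\Gamma_h)}^2
        \le C h \norm{\grad v}_{L^2} \norm{v}_{H^2}
        \le C N h \norm{\grad v}_{L^2}^2 .
\]
The first step is the trace inequality and the second is elliptic regularity.
This line replaces all of the bounds on eigenfunctions in \cite{K}. The only
other thing we need to know about the modes is the order of magnitude of the
eigenvalues, which comes from Sturm's comparison theorem.

Both inequalities above are standard, and estimates near the boundary for sums
of Dirichlet eigenfunctions are familiar in spectral theory (see, for example,
\cite{Xu}). Our two other estimates on modes are not new: the one for high
frequencies is in \cite{K}, and the one for tangential derivatives is due to
Cheng and Wang \cite{CW} and is also used in \cite{K}.

Sections~\ref{S:Stokes} and \ref{S:Proof} derive Theorem~\ref{T:Main} from the
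earlier criteria, Theorem~\ref{T:Kato}, which is also the starting point of
\cite{K}. Those criteria are quoted there without proof. We prove them in
Appendix~\ref{S:Kato}, because the velocity criterion is quoted in \cite{K} only
for $C^{2+\epsilon}$ data, yet is used for two conditions asserted for
$C^{1+\epsilon}$ data. The appendix covers that case as well.

On notation: $\norm{\cdot}$ and $(\cdot,\cdot)$ are the norm and inner product
of $L^2(\Omega)$, and all limits are as $\nu \to 0$ unless we say otherwise.
Constants $C$ do not depend on $\nu$, on a frequency cutoff, or on the width of
a layer. Statement numbers in \cite{K} refer to its arXiv version.

\section{Definitions and Kato-type conditions}\label{S:Defs}

\noindent Let $\Omega$ be the unit disk, with boundary $\Gamma$ and polar
coordinates $(r,\theta)$. For a vector field $v$ we write $v_\n$ and $v_\tau$
for the radial and angular components and
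$\omega(v) = \prt_1 v^2 - \prt_2 v^1$ for the vorticity. We set
$\grad_\tau = r^{-1}\prt_\theta$ and $\grad^\perp = (-\prt_2, \prt_1)$. The
space $H$ consists of the divergence-free fields in $L^2(\Omega)$ with
$v_\n = 0$ on $\Gamma$, and $V$ of the divergence-free fields in
$H^1_0(\Omega)$. For $v, w \in V$, integration by parts gives
$(\grad v, \grad w) = (\omega(v), \omega(w))$.

For $0 < h \le 1/2$, let $\Gamma_h = \{1 - h < r < 1\}$ and
$\norm{g}_h = \norm{g}_{L^2(\Gamma_h)}$. We always take $\nu$ small enough that
our layers have width at most $1/2$. Integrating along radii gives Poincar\'e's
inequality,
\begin{equation}\label{e:Poincare}
    \norm{g}_h \le C h \norm{\prt_r g}_h
        \quad \text{if } g \in H^1(\Gamma_h) \text{ and } g = 0
        \text{ on } \Gamma .
\end{equation}
Fix $T > 0$ and $c > 0$. All of our conditions are expressed in the seminorms
\[
    \D{g} = \Big( \nu \int_0^T \norm{g}^2 \, dt \Big)^{1/2},
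    \qquad
    \D{g}_h = \Big( \nu \int_0^T \norm{g}_h^2 \, dt \Big)^{1/2}.
\]

Let $\ol u \in C^1([0,T] \times \ol\Omega)$ solve the Euler equations,
\[
    \prt_t \ol u + \ol u \cdot \grad \ol u + \grad \ol p = \ol f,
    \qquad \dv \ol u = 0,
    \qquad \ol u_\n = 0 \text{ on } \Gamma,
    \qquad \ol u(0) = \ol u^0 .
\]
This includes the solutions of \cite{K}, which lie in
$C^1([0,T]; C^{k+\epsilon})$ with $k = 1$ or $2$. Let $u$ be a weak solution of
the Navier-Stokes equations with $u(0) = u^0_\nu \in H$. That is,
$u \in L^2(0,T;V)$, $\prt_t u \in L^2(0,T;V')$, and
\[
    (\prt_t u, v) + (u \cdot \grad u, v) + \nu (\grad u, \grad v) = (f, v)
        \quad \text{for all } v \in V .
\]
We write $\omega = \omega(u)$. Throughout, we assume that $f$ and $\ol f$ lie in
$L^1(0,T;L^2(\Omega))$ and that
\[
    u^0_\nu \to \ol u^0 \text{ in } L^2(\Omega),
    \qquad
    f \to \ol f \text{ in } L^1(0,T;L^2(\Omega)).
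\]

Any $w \in L^2(0,T;V)$ with $\prt_t w \in L^2(0,T;V')$ is continuous into $H$
and satisfies $\frac{d}{dt}\norm{w}^2 = 2(\prt_t w, w)$
\cite[Lemma III.1.2]{T}. In particular,
\begin{equation}\label{e:Energy}
    \tfrac12 \norm{u(t)}^2 + \nu \int_0^t \norm{\grad u}^2
        = \tfrac12 \norm{u^0_\nu}^2 + \int_0^t (f, u),
\end{equation}
so that for small $\nu$,
\begin{equation}\label{e:Bound}
    \sup_{[0,T]} \norm{u} + \D{\grad u} \le C .
\end{equation}

\begin{definition}
The \emph{vanishing viscosity limit} is the statement that $u \to \ol u$ in
$L^\infty(0,T;L^2(\Omega))$.
\end{definition}

The next theorem collects the earlier criteria. Its first assertion is from
\cite{Kato}. Conditions (i) and (ii) are from \cite{K07}. Condition (iii) is
that of \cite{TW, W}, written for all layers of width $K\nu$ rather than for one
layer of width much larger than $\nu$.

\begin{theorem}\label{T:Kato}
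The vanishing viscosity limit implies that $\D{\grad u} \to 0$. Conversely, it
follows from any one of these conditions:
\begin{enumerate}
    \item[(i)] $\D{\omega}_{c\nu} \to 0$;
    \item[(ii)] $\nu^{-1} \D{u}_{c\nu} \to 0$;
    \item[(iii)] for one choice of $\sigma \in \{\tau, \n\}$,
        $\D{\grad_\tau u_\sigma}_{K\nu} \to 0$ for every fixed $K > 0$.
\end{enumerate}
\end{theorem}

Let $u_{mj}$, $m \in \mathbb{Z}$, $j \ge 1$, be the eigenfunctions of the Stokes
operator, described in Section~\ref{S:Stokes}. Here $m$ is the tangential
frequency and $j$ is the radial index. (Only $m \ge 0$ is listed in \cite{K};
since $u$ is real, each mode is to be taken with its complex conjugate.) For
$v = \sum g_{mj} u_{mj}$ in $V$, define
\[
    v^N = \sum_{|m| \le N} \sum_{j = 1}^N g_{mj} u_{mj},
    \qquad
    \wt v^N = \sum_{|m| \le N} \sum_{j = 1}^\infty g_{mj} u_{mj},
\]
and put $\omega^N = \omega(u^N)$ and $\wt\omega^N = \omega(\wt u^N)$.

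\begin{theorem}[{Kelliher \cite[Theorem 2.4]{K}}]\label{T:Main}
Let $L, M \colon (0,\infty) \to \mathbb{Z}^+$ and $\delta = \delta(\nu)$ satisfy
\[
    \nu L(\nu) \to 0, \qquad \nu M(\nu) \to \infty, \qquad
    \delta \to 0, \qquad \delta/\nu \to \infty .
\]
Then each of the following is equivalent to the vanishing viscosity limit:
\begin{align}
    \D{\omega^{M(\nu)} - \omega^{L(\nu)}} &\to 0, \label{e:C1} \\
    \D{\omega - \wt\omega^{L(\nu)}} &\to 0, \label{e:C2} \\
    \D{\omega - \omega^{L(\nu)}}_{c\nu} &\to 0, \label{e:C3} \\
    \D{\grad u^{M(\nu)} - \grad u^{L(\nu)}}_{c\nu} &\to 0, \label{e:C4} \\
    \D{\grad_\tau u_\tau - \grad_\tau \wt u^{L(\delta)}_\tau}_\delta
        &\to 0, \label{e:C5} \\
    \D{\grad_\tau u_\n - \grad_\tau \wt u^{L(\delta)}_\n}_\delta
        &\to 0, \label{e:C6} \\
    \nu^{-1} \D{u^{M(\nu)} - u^{L(\nu)}}_{c\nu} &\to 0. \label{e:C7}
\end{align}
\end{theorem}

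Squaring the left-hand sides gives the integrals written in \cite{K}. For
instance, \eqref{e:C7} says that
$\nu^{-1} \int_0^T \norm{u^{M(\nu)} - u^{L(\nu)}}_{L^2(\Gamma_{c\nu})}^2 \to 0$.
That condition is stated in \cite{K} only for $k = 2$, a restriction we do not
need.

\section{The Stokes operator in the unit disk}\label{S:Stokes}

\noindent The Stokes operator $A$ is positive and self-adjoint on $H$, has
compact inverse, and satisfies $(Av, v) = \norm{\grad v}^2$. Its domain is
$V \cap H^2(\Omega)$, on which
\begin{equation}\label{e:H2}
    \norm{v}_{H^2(\Omega)} \le C \norm{Av} .
\end{equation}
For these facts see \cite[Section I.2]{T}.

We recall the classical description of the eigenfunctions (compare \cite{LR}).
Since $A$ commutes with rotations, it has a basis of eigenfunctions
$\grad^\perp \psi$ with $\psi = F(r) e^{im\theta}$ and $F(1) = F'(1) = 0$. Let
$\alpha^2$ be the eigenvalue, with $\alpha > 0$, and let $\ell = |m|$. The curl
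of the eigenvalue equation says that $(\Delta + \alpha^2)\psi$ is harmonic, so
$F(r) = a J_\ell(\alpha r) + b r^\ell$. The boundary conditions have a nonzero
solution $(a,b)$, unique up to a factor, exactly when
\[
    0 = \ell J_\ell(\alpha) - \alpha J_\ell'(\alpha)
      = \alpha J_{\ell+1}(\alpha).
\]
The eigenfunction $u_{mj}$ is the one for which $\alpha = \la_{mj}^{1/2}$ is the
$j$-th positive zero of $J_{|m|+1}$. Its polar components are functions of $r$
times $e^{im\theta}$. With the normalization $\norm{\grad u_{mj}} = 1$, a field
$v = \sum g_{mj} u_{mj}$ has
\begin{equation}\label{e:Parseval}
    \norm{v}^2 = \sum \frac{|g_{mj}|^2}{\la_{mj}}, \qquad
    \norm{\grad v}^2 = \sum |g_{mj}|^2, \qquad
    \norm{Av}^2 = \sum \la_{mj} |g_{mj}|^2 .
\end{equation}

\begin{lemma}\label{L:Eigen}
For all $m$ and $j$,
$\ \tfrac12 (|m| + j) \le \la_{mj}^{1/2} \le 9 (|m| + j)$.
\end{lemma}

\begin{proof}
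The function $y(x) = x^{1/2} J_{\ell+1}(x)$ solves $y'' + qy = 0$ with
\[
    q(x) = 1 - \frac{(\ell+1)^2 - 1/4}{x^2}.
\]
Near $0$, both $y$ and $y'$ are positive. On $(0, \ell + \frac12]$ we have
$q < 0$, so $y$ remains convex and increasing there and has no zero. Now apply
Sturm's comparison theorem. Since $q < 1$, consecutive zeros are more than $\pi$
apart. Since $q > 1/4$ on $[2\ell + 2, \infty)$, every open interval of length
$2\pi$ in that half-line contains a zero. Hence
$\ell + \frac12 + \pi(j-1) \le \la_{mj}^{1/2} \le 2\ell + 2 + 2\pi j$.
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

\noindent The following three estimates identify the modes that can be
discarded.

\begin{lemma}\label{L:Modes}
For $v \in V$, $N \in \mathbb{Z}^+$, $0 < h \le 1/2$, and
$\sigma \in \{\tau, \n\}$,
\begin{align}
    \norm{v - v^N} &\le 2 N^{-1} \norm{\grad v}, \label{e:High} \\
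    \norm{\grad v^N}_h &\le C (Nh)^{1/2} \norm{\grad v}, \label{e:Low} \\
    \norm{\grad_\tau \wt v^N_\sigma}_h &\le C N h \norm{\grad v}. \label{e:Tan}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Eigen}, the modes in $v - v^N$ have $\la_{mj}^{1/2} \ge N/2$, so
\eqref{e:High} follows from \eqref{e:Parseval}.

The modes in $v^N$ have $\la_{mj}^{1/2} \le 18 N$. By \eqref{e:H2} and
\eqref{e:Parseval}, the smooth function $g = \grad v^N$ therefore satisfies
\[
    \norm{g} \le \norm{\grad v}, \qquad
    \norm{\grad g} \le C \norm{A v^N} \le C N \norm{\grad v}.
\]
Along each radius,
\[
    r^2 |g(r,\theta)|^2
        = \int_0^r \prt_s \big( s^2 |g(s,\theta)|^2 \big) \, ds
        \le 2 \int_0^1 |g| \big( |g| + |\grad g| \big) \, s \, ds .
\]
Dividing by $r \ge 1/2$ and integrating in $\theta$ and over $1 - h < r < 1$
gives $\norm{g}_h^2 \le 4 h \norm{g} (\norm{g} + \norm{\grad g})$. This proves
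\eqref{e:Low}.

Finally, on each circle of radius $r$, $\wt v^N_\sigma$ is the $N$-th partial
sum of the Fourier series of $v_\sigma$. So
$\norm{\prt_\theta \wt v^N_\sigma}_h \le N \norm{v_\sigma}_h$, and \eqref{e:Tan}
follows from \eqref{e:Poincare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Write $L = L(\nu)$ and $M = M(\nu)$, and take $\nu$ small enough that $L \le M$.
For any $v \in L^2(0,T;V)$ we have $\D{\omega(v)} = \D{\grad v}$ and, by
\eqref{e:Poincare} and the bound
$|\grad_\tau v_\sigma| \le |\grad v| + |v|/r$,
\begin{equation}\label{e:Compare}
    \nu^{-1} \D{v}_{c\nu} \le C \D{\grad v}_{c\nu},
    \qquad
    \D{\grad_\tau v_\sigma}_h \le C \D{\grad v}.
\end{equation}

\emph{Necessity.} Each of the seven quantities is thus at most $C\D{\grad v}$,
where $v$ is one of $u^M - u^L$, $u - u^L$, $u - \wt u^L$, or
$u - \wt u^{L(\delta)}$. By \eqref{e:Parseval}, $\D{\grad v} \le \D{\grad u}$.
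If the vanishing viscosity limit holds, this tends to zero by
Theorem~\ref{T:Kato}.

\emph{Sufficiency.} Lemma~\ref{L:Modes} and \eqref{e:Bound} give
\begin{equation}\label{e:Small}
    \nu^{-1} \D{u - u^M} \le \frac{C}{\nu M}, \quad
    \D{\grad u^L}_{c\nu} \le C (\nu L)^{1/2}, \quad
    \D{\grad_\tau \wt u^N_\sigma}_h \le C N h .
\end{equation}
In each case we verify one of the conditions of Theorem~\ref{T:Kato}.

If \eqref{e:C3} holds, then so does (i), because
\[
    \D{\omega}_{c\nu} \le \D{\omega - \omega^L}_{c\nu} + C (\nu L)^{1/2}.
\]

By the first paragraph of the proof, \eqref{e:C1} implies \eqref{e:C4}, which
implies \eqref{e:C7}. In turn \eqref{e:C7} gives (ii), because
\eqref{e:Compare} and \eqref{e:Small} show that
\[
    \nu^{-1} \D{u}_{c\nu}
        \le \nu^{-1} \D{u^M - u^L}_{c\nu} + C (\nu L)^{1/2} + \frac{C}{\nu M}.
\]

For the remaining conditions, fix $K > 0$ and use
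\[
    \D{\grad_\tau u_\sigma}_h
        \le \D{\grad_\tau (u - \wt u^N)_\sigma}_h + C N h .
\]
Under \eqref{e:C2}, take $h = K\nu$ and $N = L(\nu)$. The right-hand side tends
to zero by \eqref{e:Compare}. Under \eqref{e:C5} or \eqref{e:C6}, take
$h = \delta$ and $N = L(\delta)$. The right-hand side again tends to zero, since
$\delta L(\delta) \to 0$, and $\Gamma_{K\nu} \subseteq \Gamma_\delta$ for small
$\nu$. In all three cases (iii) holds.
\end{proof}

\begin{remark}
Let $\Omega$ be any smooth bounded domain, and let $v^N$ be the sum of the modes
with eigenvalue less than $N^2$. Then \eqref{e:High} and \eqref{e:Low} hold for
small $h$ in every dimension, the calculation along radii being replaced by the
inequality $\norm{g}_{L^2(S)}^2 \le C \norm{g} \norm{g}_{H^1(\Omega)}$ on the
hypersurfaces $S$ parallel to the boundary. Nothing else about the modes was
used for \eqref{e:C1}, \eqref{e:C3}, \eqref{e:C4}, and \eqref{e:C7}. With the
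criteria of \cite{Kato, K07} in place of Theorem~\ref{T:Kato}, these four
conditions therefore characterize the vanishing viscosity limit in every smooth
bounded planar domain when $k = 2$. This extension was anticipated in
\cite[Remark 2.1]{K}.
\end{remark}

\appendix

\section{Proof of Theorem \ref{T:Kato}}\label{S:Kato}

\noindent The corrector and the energy argument below are Kato's \cite{Kato}.
The use of the vorticity and the integration by parts in the viscous term follow
\cite{K07}, and the use of the normal velocity in a wider layer follows
\cite{TW, W}. To avoid a second derivative of $\ol u$, we integrate by parts in
only one piece of the viscous term.

If the vanishing viscosity limit holds, then by \eqref{e:Energy},
\[
    \D{\grad u}^2 \to \tfrac12 \norm{\ol u^0}^2 - \tfrac12 \norm{\ol u(T)}^2
        + \int_0^T (\ol f, \ol u),
\]
which is zero by the energy equality for the Euler equations. The converse
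statements all come from one inequality.

\begin{lemma}\label{L:Kato}
Fix $K > 0$ and let $h = K\nu$. Then, with $C$ independent of $K$,
\[
    \sup_{[0,T]} \norm{u - \ol u}^2
        \le \frac{C}{\nu} \D{\omega}_h \D{u_\n}_h
          + \frac{C}{K^{1/2}}
            \min \big\{ \D{\omega}_h, \ h^{-1} \D{u}_h \big\} + o(1).
\]
\end{lemma}

\begin{proof}
Write $\ol u = \grad^\perp \ol\psi$ with $\ol\psi = 0$ on $\Gamma$. Since
$\ol u$ is $C^1$, we have
$|\ol\psi| + |\prt_t \ol\psi| + |\ol u_\n| \le Ch$ on $\Gamma_h$. Let $\chi$ be
a smooth function equal to $1$ near $0$ and to $0$ on $[1/2, \infty)$, and set
\[
    \eta = \chi\Big(\frac{1-r}{h}\Big), \qquad
    z = \grad^\perp (\eta \ol\psi) = \eta \ol u + \ol\psi \, \grad^\perp \eta .
\]
The field $z$ is $C^1$, is divergence-free, equals $\ol u$ near $\Gamma$, and
vanishes in $\Omega \setminus \Gamma_h$. Also $z_\n = \eta \ol u_\n$ and
\[
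    \omega(z) = \eta \, \omega(\ol u) + \zeta, \qquad
    \zeta = 2 \grad \eta \cdot \grad \ol\psi + \ol\psi \, \Delta \eta .
\]
The function $\zeta$ contains no derivative of $\ol u$, so it is $C^1$ in space.
From $|\grad^i \eta| \le C h^{-i}$ we get
\begin{equation}\label{e:z}
    |z| + |\prt_t z| \le C, \quad |z_\n| \le Ch, \quad
    |\zeta| \le C h^{-1}, \quad |\grad \zeta| \le C h^{-2}.
\end{equation}
In particular $\norm{z} + \norm{\prt_t z} \le C h^{1/2}$.

Let $e = u - \ol u$ and $w = e + z$. Then $w \in L^2(0,T;V)$, and
$\norm{w} \le C$ by \eqref{e:Bound}. Testing both equations with $w$ gives
\[
    \frac12 \frac{d}{dt} \norm{w}^2
        = - (u \cdot \grad u - \ol u \cdot \grad \ol u, \, w)
          - \nu (\omega, \omega(w)) + (f - \ol f + \prt_t z, \, w).
\]
The last term is at most $C \norm{f - \ol f} + C h^{1/2}$.

For the nonlinear term we use $(u \cdot \grad e, e) = 0$ and the identity
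$u \cdot \grad u = \omega u^\perp + \frac12 \grad |u|^2$, where
$u^\perp = (-u^2, u^1)$. The gradient is orthogonal to $z$, so
\[
    (u \cdot \grad u - \ol u \cdot \grad \ol u, \, w)
        = (e \cdot \grad \ol u, e) - (\ol u \cdot \grad \ol u, z)
          + (\omega, \, u_\n z_\tau - u_\tau z_\n).
\]
By \eqref{e:z} and \eqref{e:Bound}, this is bounded in absolute value by
\[
    C \big( \norm{w}^2 + h^{1/2} + \norm{\omega}_h \norm{u_\n}_h
        + h \norm{\omega} \big).
\]

For the viscous term, $\omega(w) = \omega - (1 - \eta)\,\omega(\ol u) + \zeta$,
so
\[
    - \nu (\omega, \omega(w)) \le C \nu \norm{\omega} + \nu |(\omega, \zeta)| .
\]
Since $(\omega, \zeta) = -(u, \grad^\perp \zeta)$, \eqref{e:z} gives both
\[
    |(\omega, \zeta)| \le C h^{-1/2} \norm{\omega}_h
    \quad \text{and} \quad
    |(\omega, \zeta)| \le C h^{-3/2} \norm{u}_h .
\]

Now apply Gronwall's inequality. We have $\norm{w(0)} \to 0$ and
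$\sup_{[0,T]} \norm{w - e} \to 0$, and by \eqref{e:Bound} the time integral of
$\norm{f - \ol f} + h^{1/2} + (h + \nu) \norm{\omega}$ tends to zero. Hence
\[
    \sup_{[0,T]} \norm{e}^2
        \le C \int_0^T \norm{\omega}_h \norm{u_\n}_h
          + C \nu \int_0^T |(\omega, \zeta)| + o(1).
\]
The Cauchy-Schwarz inequality in time, with each of the two bounds on
$(\omega, \zeta)$, completes the proof.
\end{proof}

By \eqref{e:Bound} and \eqref{e:Poincare}, $\D{\omega}_h$ and $h^{-1} \D{u}_h$
are bounded by $C$. If (i) or (ii) holds, then one of them tends to zero for
$K = c$, and Lemma~\ref{L:Kato} gives the vanishing viscosity limit.

Suppose that (iii) holds. The condition $\dv u = 0$ reads
$\prt_r (r u_\n) = - r \grad_\tau u_\tau$, so \eqref{e:Poincare} gives
\[
    \norm{u_\n}_h \le C h \norm{\grad_\tau u_\tau}_h .
\]
Also, writing $u = \grad^\perp \psi$ with $\psi = 0$ on $\Gamma$, we have
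$u_\n = - \grad_\tau \psi$ and $u_\tau = \prt_r \psi$. Integrating by parts in
$\theta$ and applying \eqref{e:Poincare} twice gives
\[
    \norm{u_\n}_h^2 = \int_{\Gamma_h} \psi \, \grad_\tau u_\n
        \le C h^2 \norm{\grad u} \, \norm{\grad_\tau u_\n}_h .
\]
For either choice of $\sigma$, one of these two bounds and \eqref{e:Bound} show
that $\nu^{-1} \D{u_\n}_{K\nu} \to 0$ for every fixed $K$. Then
Lemma~\ref{L:Kato} gives
\[
    \limsup_{\nu \to 0} \, \sup_{[0,T]} \norm{u - \ol u}^2 \le C K^{-1/2},
\]
and letting $K \to \infty$ proves Theorem~\ref{T:Kato}. \qed

\begin{thebibliography}{9}

\bibitem{CW} W. Cheng and X. Wang,
\emph{Discrete Kato-type theorem on inviscid limit of Navier-Stokes flows},
J. Math. Phys. \textbf{48} (2007), 065303.

\bibitem{Kato} T. Kato,
\emph{Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with
boundary}, Seminar on Nonlinear Partial Differential Equations (Berkeley, 1983),
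Math. Sci. Res. Inst. Publ. \textbf{2}, Springer, 1984, 85--98.

\bibitem{K07} J. P. Kelliher,
\emph{On Kato's conditions for vanishing viscosity},
Indiana Univ. Math. J. \textbf{56} (2007), 1711--1721.

\bibitem{K} J. P. Kelliher,
\emph{On the vanishing viscosity limit in a disk},
Math. Ann. \textbf{343} (2009), 701--726; arXiv:math-ph/0612027.

\bibitem{LR} D.-S. Lee and B. Rummler,
\emph{The eigenfunctions of the Stokes operator in special domains. III},
Z. Angew. Math. Mech. \textbf{82} (2002), 399--407.

\bibitem{T} R. Temam,
\emph{Navier-Stokes Equations: Theory and Numerical Analysis},
AMS Chelsea, 2001.

\bibitem{TW} R. Temam and X. Wang,
\emph{On the behavior of the solutions of the Navier-Stokes equations at
vanishing viscosity},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 807--828.

\bibitem{W} X. Wang,
\emph{A Kato type theorem on zero viscosity limit of Navier-Stokes flows},
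Indiana Univ. Math. J. \textbf{50} (2001), 223--241.

\bibitem{Xu} X. Xu,
\emph{Upper and lower bounds for normal derivatives of spectral clusters of
Dirichlet Laplacian}, arXiv:1004.2517.

\end{thebibliography}

\end{document}
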